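\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\e}{\mathbf{e}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{exam}[thm]{Example}

\title[Mixed expansion formula for arbitrary shapes]
{Mixed expansion formula for Schur functions of arbitrary shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A tableau formula is given for the expansion of any skew Schur function
into mixed products of $Q$- and $S$-functions. It extends the formula of
Ikeda, Mizukawa, Nakajima and Yamada for rectangles. The coefficients all
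lie in $\{0,\pm1\}$ exactly for rectangles and near-rectangles, up to
rotation, and cancellation-free formulas are found for these shapes.
No cancellation-free rule exists for all shapes unless the polynomial
hierarchy collapses.
\end{abstract}
\maketitle

\section{Introduction}
We expand the Schur function of an arbitrary skew shape $\theta$ in the form
\begin{equation}\label{mixed}
S_\theta(t)=\sum_{\alpha,\beta}a_\theta(\alpha,\beta)\,
Q_\alpha(t)S_\beta(t^{(2)}),
\end{equation}
where $\alpha$ is a strict partition, $\beta$ is a partition,
$t=(t_1,t_2,\ldots)$ and $t^{(2)}=(t_2,t_4,\ldots)$. We also decide when
this expansion is \emph{multiplicity-free}, meaning that all its
coefficients are $0$ or $\pm1$.

These expansions were introduced by Ikeda, Mizukawa, Nakajima and Yamada
\cite{imny}. Using two realizations of the basic $A_1^{(1)}$-module, they
computed \eqref{mixed} for rectangles and found it to be multiplicity-free.
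Aokage, Mizukawa and Yamada \cite{amy} then studied the whole transition
matrix. They identified $a_\la(\alpha,\beta)$ with the coefficient of
$s_\la(z)$ in $P_\alpha(z)s_\beta(z^2)$, and wrote it as a signed double sum
of products of a Stembridge coefficient and two Littlewood--Richardson
coefficients. Related identities for $A_2^{(2)}$ are in \cite{mnsy}.

Our formula (Theorem \ref{main}) is
$$
S_\theta(t)=\sum_\beta\sum_T Q_{\gamma(\beta)+\wt(T)}(t)\,S_\beta(t^{(2)}).
$$
Here $T$ is a semistandard tableau of shape $\theta$, the vector
$\gamma(\beta)$ is explicit, and a simple rule turns each $Q_\nu$ into $0$
or $\pm Q_\alpha$. A rectangle contributes only one tableau, and one
recovers the main theorem of \cite{imny}. For other shapes terms may cancel.
We remove all cancellation for near-rectangles (Theorem \ref{near}), and
show that multiplicity-freeness goes no further (Theorem \ref{class}).
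Finally, the permanent of every $\{0,\pm1\}$-matrix is, up to sign, a
coefficient $a_\la(\alpha,\beta)$ with $\la$ of polynomial size
(Theorem \ref{hard}). So the cancellation cannot be removed in general,
unless the polynomial hierarchy collapses.

Several ingredients come from earlier work. The constant term in Section
\ref{pfaff} is a form of the vertex operator calculation of \cite{imny}, with
a Schur polynomial inserted. What allows us to evaluate it is an
\emph{alternating} extension of $Q_\alpha$ to integer sequences; for the
extension given by vertex operators, which is not alternating, see \cite{gj}.
The ``only if'' part of Theorem \ref{class} uses only $\beta=\emptyset$, and
so falls within the scope of Schure's classification of multiplicity-free
skew $Q$-functions \cite{sch}. We give a short independent proof of that
part. The method of excluding a counting rule through the hardness of a
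vanishing problem is that of Ikenmeyer, Pak and Panova \cite{ipp}.

Section \ref{comb} fixes the combinatorial notation, and Section \ref{result}
contains the statements. The tableau formula is derived in Section
\ref{pfaff}. Sections \ref{durfee} and \ref{const} compute two families of
coefficients, and the remaining theorems are proved in Section \ref{proofs}.

\section{Combinatorics of integer sequences}\label{comb}
\subsection{Shapes}
Our notation for partitions and symmetric functions follows \cite{mac}.
Skew shapes are nonempty and have no empty rows or columns. As in \cite{st2},
a \emph{near-rectangle} is a partition $(k^i,l^j)$, with $k>l\ge1$ and
$i,j\ge1$, for which one of $k-l,\,l,\,i,\,j$ equals $1$. Thus every
rectangle or near-rectangle is, up to conjugation, of the form
$((b+1)^c,b^{n-c})$ or $(b+c,b^{n-1})$.

For $\nu\in\Z^n$ put $|\nu|=\sum\nu_i$. A \emph{descent} of $\nu$ is an
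index $i<n$ with $\nu_i>\nu_{i+1}$. The unit vectors are denoted by $\e_i$.
For a partition $\beta$ with $\ell(\beta)\le n$, set
$$
\rho_n=(n-1,n-3,\ldots,1-n),\qquad
\gamma(\beta)=\rho_n-2(\beta_n,\ldots,\beta_1).
$$

\subsection{Couples and sign}
A \emph{couple} of $\nu\in\Z^n$ is a pair of entries $k,-k$ with $k>0$.

\begin{Def}
A sequence $\nu$ is \emph{admissible} if its entries are distinct and every
negative entry belongs to a couple. In that case $\bar\nu$ is the strict
partition formed by the positive entries belonging to no couple, and
$$
\ep(\nu)=(-1)^{\#\{i<j\,:\,\nu_i<\nu_j\}}
\prod_{\text{couples }k,-k}(-1)^{k-1+\#\{i\,:\,|\nu_i|<k\}}.
$$
\end{Def}

\begin{exam}
For $\nu=(5,3,1,-3)$ we have $\bar\nu=(5,1)$ and $\ep(\nu)=(-1)^{2+1}$.
The sequence $(5,3,-1,-3)$ is not admissible.
\end{exam}

\section{Main results}\label{result}
Let $S_\theta(t)$ be the skew Schur function $s_\theta$ written in the
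variables $t_j=p_j/j$. Let $Q_\alpha(t)$ be the $Q$-function of
\cite[III.8]{mac} written in the variables $t_j=2p_j/j$, $j$ odd. These are
the conventions of \cite{imny}. The one-row functions are generated by
$$
H(z)=\exp\sum_{j\ge1}t_jz^j,\qquad q(z)=\exp\sum_{j\text{ odd}}t_jz^j .
$$
The products in \eqref{mixed} form a basis of $\mathbb{C}[t]$. For
$\nu\in\Z^n$ define $Q_\nu=\ep(\nu)Q_{\bar\nu}$ if $\nu$ is admissible, and
$Q_\nu=0$ otherwise. This is an alternating function of $\nu$.

\begin{thm}\label{main}
If the skew shape $\theta$ has at most $n$ rows, then
$$
S_\theta(t)=\sum_{\ell(\beta)\le n}\ \sum_T
Q_{\gamma(\beta)+\wt(T)}(t)\,S_\beta(t^{(2)}),
$$
where $T$ runs over the semistandard tableaux of shape $\theta$ with entries
at most $n$, and $\wt(T)\in\Z^n$ is the weight of $T$.
\end{thm}

Since $|\bar\nu|=|\nu|$, only the $\beta$ with $2|\beta|\le|\theta|$
contribute.

\begin{thm}\label{near}
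Let $b,c\ge0$. For $\ell(\beta)\le n$ write $\gamma=(b^n)+\gamma(\beta)$.
In each of the following cases
$$
S_\la(t)=\sum_{\ell(\beta)\le n}\ \sum_{\nu\in\mathcal N(\beta)}
\ep(\nu)\,Q_{\bar\nu}(t)\,S_\beta(t^{(2)}),
$$
and no pair $(\bar\nu,\beta)$ occurs twice.
\begin{enumerate}
\item[(i)] $\la=((b+1)^c,b^{n-c})$. The set $\mathcal N(\beta)$ consists of
the admissible $\nu\in\gamma+\{0,1\}^n$ with $|\nu|=|\gamma|+c$.
\item[(ii)] $\la=(b+c,b^{n-1})$. Put
$I_i=\{k\in\Z:\gamma_i\le k<\gamma_{i-1}\}$, where $\gamma_0=\infty$.
The set $\mathcal N(\beta)$ consists of the admissible
$\nu\in I_1\times\cdots\times I_n$ with $|\nu|=|\gamma|+c$ such that,
whenever $\nu_i=-\nu_j>0$, the set $I_i\cap(-I_j)$ has odd cardinality and
least element $\nu_i$.
\end{enumerate}
\end{thm}

This also covers the conjugate shapes, since the substitution
$t_j\mapsto(-1)^{j-1}t_j$ in \eqref{mixed} gives
\begin{equation}\label{conj}
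a_{\la'}(\alpha,\beta')=(-1)^{|\beta|}a_\la(\alpha,\beta).
\end{equation}

\begin{thm}\label{class}
The expansion \eqref{mixed} is multiplicity-free if and only if $\theta$, or
its rotation by $180^\circ$, is a rectangle or a near-rectangle.
\end{thm}

In the next statement partitions are given by their diagrams, that is, in
unary. By a cancellation-free rule we mean a description of
$|a_\la(\alpha,\beta)|$ as a number of objects of polynomial size that can be
recognized in polynomial time. This is membership in the class $\#\mathsf P$.

\begin{thm}\label{hard}
From any square matrix $B$ with entries in $\{0,\pm1\}$ one can construct
$\la,\alpha,\beta$ in polynomial time such that
$$a_\la(\alpha,\beta)=\pm\per B.$$
Deciding whether $a_\la(\alpha,\beta)=0$ is $\mathsf{C_=P}$-complete.
If $|a_\la(\alpha,\beta)|$ is in $\#\mathsf P$, then the polynomial hierarchy
collapses to its second level.
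\end{thm}

\begin{exam}
The case $c=0$ of Theorem \ref{near}(i) is \cite[Theorem 3.1]{imny} in a
different indexing. Suppose that $\nu$ has $r_k$ entries of absolute value
$k$. If $b+n$ is even, the strict partition attached to this term in
\cite{imny} has parts $2k+1-r_k$ for $k=1,3,\ldots,b+n-1$. If $b+n$ is odd,
it has parts $2k-1+r_k$ for $k=2,4,\ldots,b+n-1$, together with $r_0$.
\end{exam}

\begin{exam}\label{ex31}
Let $\la=(3,1)$ and $n=2$. The weights are $(3,1),(2,2),(1,3)$. For
$\beta=(2)$, Theorem \ref{main} gives
$Q_{(4,-4)}+Q_{(3,-3)}+Q_{(2,-2)}=-1$, and Theorem \ref{near}(ii) keeps only
the last term. Altogether
$$
S_{31}(t)=Q_4(t)+Q_{31}(t)+Q_2(t)S_1(t^{(2)})-S_2(t^{(2)}).
$$
\end{exam}

\section{Pfaffians and the tableau formula}\label{pfaff}
For $z=(z_1,\ldots,z_n)$ write $A_\nu(z)=\det(z_i^{\nu_j})$ and
$\Delta(z)=\prod_{i<j}(z_i-z_j)$. We denote the coefficient of $z^\nu$ by
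$[z^\nu]$ and the constant term by $\CT$. Vandermonde's determinant gives
\begin{equation}\label{rho}
A_{\rho_n}(z)=\Delta(z)\prod_{i<j}(z_i^{-1}+z_j^{-1})=z^{\rho_n}D_n(z),
\quad D_n(z)=\prod_{i<j\le n}\Bigl(1-\frac{z_j^2}{z_i^2}\Bigr).
\end{equation}
If $f=\sum f_wz^w$ is a symmetric polynomial and $\Phi$ is an alternating
function on $\Z^n$, then
\begin{equation}\label{alt}
\sum_w f_w\,\Phi(\gamma+w)
=\sum_{\nu_1>\cdots>\nu_n}\Phi(\nu)\,[z^\nu](fA_\gamma).
\end{equation}
Indeed, both sides are the image of $fA_\gamma/n!$ under
$z^\nu\mapsto\Phi(\nu)$.

The identities below are read degree by degree in $t$. In each degree $q(z)$
is a polynomial in $z$, so all the products are defined.

\begin{lem}\label{gen}
The series $\mathcal Q(z)=\sum_{\nu\in\Z^n}Q_\nu z^\nu$ satisfies
$$
\prod_{i<j}(z_i+z_j)\,\mathcal Q(z)=\Delta(z)\prod_iq(z_i).
$$
\end{lem}

\begin{proof}
We first claim that $Q_\nu=\Pf(Q_{(\nu_i,\nu_j)})$, where for odd $n$ the
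matrix is bordered skew-symmetrically by a last column $(Q_{(\nu_i)})_i$.
Both sides alternate, so let $\nu$ be strictly decreasing. Suppose
$\nu_n=-k<0$. Then column $n$ vanishes unless $\nu_i=k$ for some $i$. In that
case expansion along this column deletes the couple and gives the factor
$(-1)^{k-1}(-1)^{n-i-1}$, in agreement with $\ep(\nu)$. If $\nu_n\ge0$, the
claim is Schur's Pfaffian definition of $Q_{\bar\nu}$; when $n$ is odd and
$\nu_n=0$, first subtract row and column $n$ from the border.

Put $\omega(x,y)=\sum_{k>0}(-1)^{k-1}\bigl((x/y)^k-(y/x)^k\bigr)$, so that
$(x+y)\,\omega(x,y)=x-y$. The series $q(x)q(y)-1$ is divisible by $x+y$, and
Schur's generating function (see \cite[Theorem 4.1]{ok}) reads
$$
\sum_{k,l\ge0}Q_{(k,l)}x^ky^l=\frac{x-y}{x+y}\bigl(q(x)q(y)-1\bigr)
=\omega(x,y)\bigl(q(x)q(y)-1\bigr).
$$
The terms with a negative index add up to $\omega(x,y)$. Hence
$\mathcal Q(x,y)=\omega(x,y)q(x)q(y)$, and the claim yields
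$$
\mathcal Q(z)=\Pf\bigl(\omega(z_i,z_j)\bigr)\prod_iq(z_i),
$$
with a border of ones if $n$ is odd. In each term of this Pfaffian the factors
involve disjoint variables. After multiplying by $\prod_{i<j}(z_i+z_j)$, we
may therefore replace $\omega(z_i,z_j)$ by $(z_i-z_j)/(z_i+z_j)$. Now use
Schur's identity
$\Pf\bigl(\frac{z_i-z_j}{z_i+z_j}\bigr)=\prod_{i<j}\frac{z_i-z_j}{z_i+z_j}$,
whose bordered form is obtained by setting $z_{n+1}=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Every Schur function occurring in $s_\theta$ has at most $n$ rows. So the
Cauchy identity and the orthogonality of Schur polynomials give
$$
S_\theta(t)=\frac1{n!}\CT\ s_\theta(z^{-1})\Delta(z^{-1})\Delta(z)
\prod_iH(z_i).
$$
Separating the odd and even $t_j$, we have
$$
\prod_iH(z_i)=\prod_iq(z_i)\sum_{\ell(\beta)\le n}
s_\beta(z_1^2,\ldots,z_n^2)\,S_\beta(t^{(2)}).
$$
By \eqref{rho} and the bialternant formula for $s_\beta$,
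$$
\Delta(z^{-1})\prod_{i<j}(z_i+z_j)\,s_\beta(z_1^2,\ldots,z_n^2)
=A_{\gamma(\beta)}(z^{-1}).
$$
Thus, by Lemma \ref{gen}, the coefficient of $S_\beta(t^{(2)})$ is
$$
\frac1{n!}\CT\ s_\theta(z^{-1})A_{\gamma(\beta)}(z^{-1})\mathcal Q(z)
=\CT\ s_\theta(z^{-1})z^{-\gamma(\beta)}\mathcal Q(z),
$$
since $\mathcal Q$ alternates. This equals $\sum_TQ_{\gamma(\beta)+\wt(T)}$.
\end{proof}

\section{The Durfee square}\label{durfee}
In this section we study $g_\la(\alpha)=a_\la(\alpha,\emptyset)$. By the
Cauchy identity $\prod_iq(z_i)=\sum_\alpha P_\alpha(z)Q_\alpha(t)$, it is the
coefficient of $s_\la$ in Schur's function $P_\alpha$. It is known to be
non-negative \cite{st1}.

Let $d\ge1$ be the side of the Durfee square of $\la$, and put
$$
\pi=(\la_1,\ldots,\la_d),\quad \tau=(\la'_1-d,\ldots,\la'_d-d),\quad
\mu(\la)=\pi+\tau .
$$
Then $\mu(\la)+\rho_d$ lists the diagonal hook lengths of $\la$. For
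$x=(x_1,\ldots,x_d)$ set $F_\la=s_\pi(x)s_\tau(x)A_{\rho_d}(x)$.

\begin{lem}\label{F}
If $\ell(\alpha)=d$, then $g_\la(\alpha)=[x^\alpha]F_\la$.
\end{lem}

\begin{proof}
Let $y=(y_1,\ldots,y_m)$ with $m\ge|\la|$. By \cite[III (2.2)]{mac} with
parameter $-1$, the polynomial $\Delta(x,y)P_\alpha(x,y)$ is the signed sum
of the images of
$$
G=A_\alpha(x)\prod_{i<j}(x_i+x_j)\prod_{i,j}(x_i+y_j)\,\Delta(y)
$$
under $\mathfrak S_{d+m}/(\mathfrak S_d\times\mathfrak S_m)$. We need the
coefficient of the monomial with exponents $\la_i+d+m-i$. The first $d$ of
these are at least $d+m$, while $G$ has degree less than $d+m$ in each $y_j$.
So only $G$ itself contributes. The dual Cauchy identity
$$
\prod_{i,j}(x_i+y_j)=(x_1\cdots x_d)^m\sum_\sigma s_\sigma(x^{-1})s_{\sigma'}(y)
$$
now gives, with $\delta=(d-1,\ldots,0)$,
\begin{align*}
g_\la(\alpha)&=[x^{\pi+\delta}]\,A_\alpha(x)\,s_\tau(x^{-1})\prod_{i<j}(x_i+x_j)\\
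&=[x^\alpha]\,A_{\pi+\delta}(x)\,s_\tau(x)\prod_{i<j}(x_i^{-1}+x_j^{-1}).
\end{align*}
This is $[x^\alpha]F_\la$ by \eqref{rho}.
\end{proof}

We shall repeatedly use two facts. The partial sums of an exponent vector
occurring in $s_\kappa$ do not exceed those of $\kappa$. Multiplication by a
nonconstant monomial of $D_d$ lowers some partial sum by at least $2$.

\begin{lem}\label{top}
We have $g_\la(\mu(\la)+\rho_d)=1$. If $i<j\le d$ and
$w=\mu(\la)-\e_i+\e_j$ is a partition, then $g_\la(w+\rho_d)\ge1$. If moreover
$\pi_i>\pi_j$ and $\tau_i>\tau_j$, then $g_\la(w+\rho_d)\ge2$.
\end{lem}

\begin{proof}
Let $w$ be as stated, or equal to $\mu(\la)$. As $w_d\ge d$, the sequence
$w+\rho_d$ is a strict partition of length $d$. Lemma \ref{F} and the two
facts give $g_\la(w+\rho_d)=[x^w]s_\pi s_\tau$. This proves the first
assertion. For the others, note that at least one of $\pi_i>\pi_j$ and
$\tau_i>\tau_j$ holds. If $\pi_i>\pi_j$, then $x^{\pi-\e_i+\e_j}$ occurs in
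$s_\pi$, and likewise for $\tau$.
\end{proof}

\begin{lem}\label{tail}
Suppose that $\la=(d^n)+\kappa$ with $\ell(\kappa)\le d\le n$. Let
$w=(w_1,\ldots,w_d,1^r)$ be a partition with $0\le r\le\min(2,n-d)$. Then
$[z^w]\,s_\kappa(z_1,\ldots,z_n)D_d(z)$ equals $g_\la(\alpha)$ for some
$\alpha$.
\end{lem}

\begin{proof}
Put $m=n-d$ and $\eta=(m+2d-1,\ldots,m+3,m+1)$, so that
$(d^n)+\rho_n=(\eta,\rho_m)$. Apply Theorem \ref{main} with
$\beta=\emptyset$, and write
$s_\kappa(z)=\sum_\sigma s_{\kappa/\sigma}(x)s_\sigma(z_{d+1},\ldots,z_n)$ with
$x=(z_1,\ldots,z_d)$. The sequences that arise have the form $(\xi,\nu)$,
where the $d$ entries of $\xi$ exceed $m$ and the $m$ entries of $\nu$ exceed
$-m$. Hence $Q_{(\xi,\nu)}=\ep(\nu)Q_{(\xi,\bar\nu)}$ if $\nu$ is admissible,
and $Q_{(\xi,\nu)}=0$ otherwise. Theorem \ref{main} for $\sigma$, together
with \eqref{alt}, gives
$$
\sum_\alpha g_\la(\alpha)Q_\alpha
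=\sum_{\ell(\sigma)\le m}\ \sum_{\zeta\text{ strict}}g_\sigma(\zeta)
\sum_{\xi_1>\cdots>\xi_d>m}Q_{(\xi,\zeta)}\,[x^\xi](s_{\kappa/\sigma}A_\eta).
$$
Take $\alpha=(\eta_1+w_1,\ldots,\eta_d+w_d,r)$. It has exactly $d$ parts
greater than $m$, so it determines $\xi$ and forces $\zeta=(r)$. Finally,
$A_\eta=x^\eta D_d$, and for $|\sigma|=r\le2$ both $g_\sigma((r))$ and the
Kostka number $K_{\sigma,(1^r)}$ equal $1$.
\end{proof}

\begin{lem}\label{adj}
Let $\sigma\ne\tilde\sigma$ be partitions obtained by adding one node to
$\la$. Then $g_\sigma(\alpha)>0$ and $g_{\tilde\sigma}(\alpha)>0$ for some
$\alpha$.
\end{lem}

\begin{proof}
Suppose that neither node is $(d+1,d+1)$. Then $\mu(\sigma)=\mu(\la)+\e_i$
and $\mu(\tilde\sigma)=\mu(\la)+\e_j$, say with $i\le j$. By Lemma \ref{top}
we can take $\alpha=\mu(\tilde\sigma)+\rho_d$.

Now let $\tilde\sigma$ contain $(d+1,d+1)$, and put $h=\mu(\la)+\rho_d$. The
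diagonal hook lengths of $\tilde\sigma$ form $\alpha=(h,1)$, so
$g_{\tilde\sigma}(\alpha)=1$. The pair $(\pi,\tau)$ of $\sigma$ satisfies
$\pi_d>d$ and $\tau_d>0$. So the partitions $\sigma^-$ obtained by removing a
node of $\sigma$ all have Durfee square of side $d$, and they correspond
exactly to the removals of a node from $\pi$ or from $\tau$. Pieri's rule
gives $\sum F_{\sigma^-}=2(x_1^{-1}+\cdots+x_d^{-1})F_\sigma$. Therefore
$$
\sum_{\sigma^-}g_{\sigma^-}(h)=2\sum_{i\le d}g_\sigma(h+\e_i),
$$
where sequences that are not strict are omitted. On the other hand, the rule
$P_1P_h=P_{(h,1)}+\sum_{i\le d}P_{h+\e_i}$ of \cite[III.8]{mac} gives
$$
\sum_{\sigma^-}g_{\sigma^-}(h)=g_\sigma(\alpha)+\sum_{i\le d}g_\sigma(h+\e_i).
$$
Hence $2g_\sigma(\alpha)=\sum g_{\sigma^-}(h)\ge g_\la(h)=1$.
\end{proof}

\section{Constant terms and permanents}\label{const}
We next let $\beta$ vary, and recognize certain signed sums of Kostka numbers
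as single coefficients in \eqref{mixed}. Let $x=(x_1,\ldots,x_r)$,
$y=(y_1,\ldots,y_s)$, $u=(x,y)$ and $n=r+2s$.

\begin{lem}\label{embed}
Let $\ell(\kappa)\le n$, and let $w\in\Z_{\ge0}^{r+s}$ have $|w|=|\kappa|$ and
$w_i$ even for $i>r$. Let $E$ be a set of disjoint ordered pairs $(i,j)$ in
$\{1,\ldots,r\}$, each with $w_i-w_j$ positive and odd. Then one can construct
$\la,\alpha,\beta$, in time polynomial in $n+|\kappa|$, such that
\begin{equation}\label{emb}
a_\la(\alpha,\beta)=\pm[u^w]\ s_\kappa(x,y,-y)
\prod_{(i,j)\in E}(1-x_j/x_i).
\end{equation}
\end{lem}

\begin{proof}
Put $L=4(n+|\kappa|)$. Define $c\in\Z^{r+s}$ by $c_i=iL$, except that
$c_j=c_i+w_i-w_j+1$ for $(i,j)\in E$. Put $k=c+w$, so that $k_j=k_i+1$ for
$(i,j)\in E$. For each $i$, the numbers $c_i$ and $k_i$ lie within
$|\kappa|+1$ of a positive multiple of $L$. Two indices share this multiple
only if they form a pair of $E$.

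The sequence $\tilde\gamma=(c,-k_{r+1},\ldots,-k_{r+s})$ consists of $n$
distinct even integers. Its decreasing rearrangement is therefore
$(b^n)+\gamma(\beta)$ for a partition $\beta$, where $b=\max_ic_i-n+1>0$. Let
$\la=(b^n)+\kappa$, and let $\alpha$ have the parts $k_1,\ldots,k_r$. By
Theorem \ref{main}, $\pm a_\la(\alpha,\beta)$ is the coefficient of $Q_\alpha$
in
$$
\sum_{v\in\Z_{\ge0}^{r+s},\ v'\in\Z_{\ge0}^{s}}
K_{\kappa,(v,v')}\,Q_{\tilde\gamma+(v,v')}.
$$
In each sequence that occurs, the first $r+s$ entries are positive and the
last $s$ are negative. Such a sequence contributes exactly when $c+v$ is a
permutation of $k-(0,v')$. The entries of $k-(0,v')$ are distinct, and their
relative order does not depend on $v'$. Up to a constant sign, the sign $\ep$
is thus $(-1)^{|v'|}$ times the sign of that permutation. Since
$K_{\kappa,(v,v')}$ is symmetric in $v$, we obtain
$$
a_\la(\alpha,\beta)=\pm\sum_{\sigma\in\mathfrak S_{r+s}}
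\sgn(\sigma)\,[u^{k-\sigma c}]\,s_\kappa(x,y,-y).
$$
A nonzero term has all entries of $k-\sigma c$ between $0$ and $|\kappa|$. So
$\sigma$ is a product of transpositions from $E$. Such a transposition
replaces the exponents $(w_i,w_j)$ by $(w_j-1,w_i+1)$. By symmetry in $x$ we
may use $(w_i+1,w_j-1)$ instead, and \eqref{emb} follows.
\end{proof}

\begin{lem}\label{block}
Let $X_1,\ldots,X_p$ be disjoint lists of $n_1,\ldots,n_p$ variables. Let
$\kappa^i\in\Z_{\ge0}^{n_i}$ be partitions, let $N\ge0$, and let
$M\ge N+\max_i\kappa^i_1$. Let $\kappa$ be the concatenation of the sequences
$\kappa^i+(p-i)M\,(1^{n_i})$, and put
$$
U=\prod_i\prod_{u\in X_i}u^{(p-i)M},\qquad
\Omega=\prod_{i<j}\ \prod_{u\in X_i,\,v\in X_j}\ \sum_{l\ge0}(v/u)^l .
$$
Then every monomial of
$U^{-1}s_\kappa(X_1,\ldots,X_p)-\Omega\prod_is_{\kappa^i}(X_i)$ has, for some
$i$, total degree greater than $N+\sum_{j>i}|\kappa^j|$ in
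$X_{i+1},\ldots,X_p$.
\end{lem}

\begin{proof}
In the bialternant formula for $s_\kappa$, take the Laplace expansion of the
numerator along the lists $X_i$. Each term is divisible by
$\prod_i\Delta(X_i)$. The reciprocal of the rest of the denominator is a
monomial times $\Omega$. The product of the diagonal minors contributes
$U\Omega\prod_is_{\kappa^i}(X_i)$. In any other term there is an $i$ for which
$X_{i+1},\ldots,X_p$ do not receive the smallest exponents. Their total degree
then increases by at least $N+1$, by the choice of $M$. No monomial of
$\Omega$ lowers this degree.
\end{proof}

The last lemma is a variant of Valiant's reduction \cite{val}; see also
\cite{aar}. We include a proof of the form we need. It uses the formula
\begin{equation}\label{per}
\per B=[z_1\cdots z_N]\prod_{i=1}^N\sum_{j=1}^NB_{ij}z_j .
\end{equation}

\begin{lem}\label{gap}
From a Boolean circuit $C$ one can construct, in polynomial time, a
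$\{0,\pm1\}$-matrix whose permanent is a power of $2$ times
$\sum_\xi(-1)^{C(\xi)}$, the sum being over all inputs $\xi$.
\end{lem}

\begin{proof}
We may assume that $C$ uses AND gates and negations, that every input is used,
and that the output is an AND gate. Replace each gate
$\zeta_1=\xi\wedge\eta$ by the constraints that exactly one literal is true in
each of
$$
(\zeta_1,\zeta_2,\neg\xi),\qquad(\zeta_3,\zeta_4,\xi),\qquad
(\zeta_1,\zeta_3,\neg\eta),
$$
with new variables $\zeta_2,\zeta_3,\zeta_4$. Each input then extends to a
unique solution. List each constraint twice, so that every variable occurs at
least twice, and let $m$ be the resulting number of constraints.

For each occurrence $o$ of a literal take indeterminates $T_o,F_o,W_o$.
Consider a variable with occurrences $o_j$, indexed cyclically. Let $R_j$ be
$T_{o_j}$ or $F_{o_j}$ according as this literal is true or false when the
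variable is $0$, and let $R'_j$ be the other one. Form the product
$\prod_j(W_{o_j}R_j+W_{o_{j+1}}R'_j)$. Its coefficient of $\prod_jW_{o_j}$ is
$\prod R_j+\prod R'_j$. For the output variable change one sign, to get
$\prod R_j-\prod R'_j$. For each constraint form $(\sum T_o)^2(\sum F_o)$,
with sums over its three occurrences.

Multiply all these expressions, and take the coefficient of the product of all
$9m$ indeterminates. The factor of a constraint has to supply $F_o$ for its
true literals and $T_o$ for its false ones. So the coefficient is
$2^m\sum_\xi(-1)^{C(\xi)}$. Modulo squares of indeterminates,
$$
2(WR\pm W'R')\equiv(W+R+W'\mp R')(W+R-W'\pm R').
$$
Making these $3m$ replacements, we get a product of $9m$ linear forms with
coefficients in $\{0,\pm1\}$, and \eqref{per} applies.
\end{proof}

\section{Proofs of the remaining theorems}\label{proofs}

\begin{proof}[Proof of Theorem \ref{near}]
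Fix $\beta$. The entries of $\gamma$ are strictly decreasing and all have the
same parity.

(i) The formula is Theorem \ref{main}, because
$s_\la(z)=(z_1\cdots z_n)^be_c(z)$. The members of $\mathcal N(\beta)$ are
strictly decreasing, so we regard them as subsets of $\Z$. Suppose that two of
them have the same $\bar\nu$, and let $f$ be the difference of their indicator
functions. Then $f(k)=f(-k)$ for all $k$. If $k\equiv\gamma_1\pmod2$, each of
the two sets meets $\{k,k+1\}$ in one point or none, according as $k$ is an
entry of $\gamma$ or not. So $f(k)+f(k+1)=0$ for these $k$. The reflection
$k\mapsto-k-1$ gives the same equation for the other parity. Thus $|f|$ is
constant. Since $f$ has finite support, $f=0$.

(ii) Here $s_\la(z)=(z_1\cdots z_n)^bh_c(z)$. By Theorem \ref{main},
\eqref{alt} and Pieri's rule, the coefficient of $S_\beta(t^{(2)})$ is
$\sum Q_\nu$, over all $\nu\in I_1\times\cdots\times I_n$ with
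$|\nu|=|\gamma|+c$. These sequences are strictly decreasing.

Fix an $\alpha$ that occurs as some $\bar\nu$, and consider all admissible
$\nu$ in the sum with $\bar\nu=\alpha$. Their uncoupled entries are the parts
of $\alpha$, together with $0$ if $n-\ell(\alpha)$ is odd. The positions of
these entries are determined, since the $I_i$ are disjoint. Among the other
positions the first is coupled with the last, the second with the last but
one, and so on. For each such pair $i<j$, the value $\nu_i=-\nu_j$ ranges
independently over the finite interval $I_i\cap(-I_j)$. It is automatically
positive, as $\nu_i>\nu_j$. Therefore
$$
a_\la(\alpha,\beta)=\prod_{(i,j)}\ \sum_{k\in I_i\cap(-I_j)}(-1)^{k+j-i}.
$$
Each sum is zero if it has an even number of terms, and equals its first term
otherwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
Rotation does not change $S_\theta$. So the ``if'' part follows from Theorem
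\ref{near} and \eqref{conj}. For every other shape we find a coefficient
$a_\theta(\alpha,\emptyset)\ge2$. In the first two cases $\theta$ is, up to
rotation, a partition $\la$, and $d,\pi,\tau$ are as in Section \ref{durfee}.

\underline{Case 1}: Both $\pi$ and $\tau$ have a descent. Choose one descent
of each, and call them $i\le j$ in increasing order. Then
$\mu(\la)-\e_i+\e_{j+1}$ is a partition, $\pi_i>\pi_{j+1}$ and
$\tau_i>\tau_{j+1}$. So Lemma \ref{top} applies.

\underline{Case 2}: One of $\pi,\tau$ is constant. By \eqref{conj} we may
assume that it is $\tau$. Then $\la=(d^n)+\kappa$, with $n=\ell(\la)$ and
$\ell(\kappa)\le d$. We regard $\kappa$ as an element of $\Z^n$; all its
descents are at most $d$. Let $T_0$ be the tableau of shape $\kappa$ whose
$i$-th row is filled with $i$. We apply Lemma \ref{tail}.

Suppose that $\kappa$ has two descents $i<j$. Take $w=\kappa-\e_i+\e_{j+1}$.
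Only the constant term of $D_d$ contributes, so the coefficient is
$K_{\kappa w}$. There are at least two tableaux of weight $w$. One is obtained
from $T_0$ by changing the last entry of row $i$ to $j+1$. Another is obtained
by changing the last entries of rows $i$ and $j$ to $j$ and $j+1$.

Otherwise, since $\la$ is neither a rectangle nor a near-rectangle,
$\la=(k^c,l^{n-c})$ with $k-l,\,c,\,n-c\ge2$. Take
$$w=\kappa-\e_{c-1}-\e_c+\e_{c+1}+\e_{c+2}.$$
The nonzero partial sums of $\kappa-w$ are $1,2,1$. So the only nonconstant
monomial of $D_d$ that could contribute is $z_{c+1}^2/z_c^2$. It would require
a monomial of $s_\kappa$ of degree $\kappa_1+1$ in $z_c$, and there is none.
The coefficient is again $K_{\kappa w}$. We get two tableaux of weight $w$ by
replacing the last two entries of rows $c-1$ and $c$ of $T_0$ with
$$
\begin{array}{cc}c-1&c\\c+1&c+2\end{array}
\qquad\text{or}\qquad
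\begin{array}{cc}c-1&c+1\\c&c+2\end{array}.
$$

\underline{Case 3}: Neither $\theta$ nor its rotation is a partition.
Gutschwager \cite[Section 3]{gut} proved that the Schur expansion of such an
$s_\theta$ contains two distinct terms $s_\sigma,s_{\tilde\sigma}$ with
$|\sigma\cap\tilde\sigma|=|\theta|-1$. All the numbers $g_\la(\alpha)$ are
non-negative, so Lemma \ref{adj} gives an $\alpha$ with
$a_\theta(\alpha,\emptyset)\ge g_\sigma(\alpha)+g_{\tilde\sigma}(\alpha)\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hard}]
We may assume that $B$ has no zero row or column, since otherwise the
coefficient $a_{(3,1)}(\emptyset,(1,1))=0$ of Example \ref{ex31} will do.
In \eqref{per}, replace a term $-z_j$ of a linear form by a new variable $z'$,
and adjoin the form $z'-z_j$. This preserves the permanent. So we may also
assume that the nonzero entries of each row are either all equal to $1$, or
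are one $1$ and one $-1$. Let $N$ be the size of $B$.

\underline{Step 1}: We define blocks. A \emph{block} consists of a list $X$
of letters, made of single variables and of pairs $y,-y$, and a Laurent
polynomial $\chi$ of the form $s_\kappa(X)/(\text{monomial})$. Different
blocks use different variables.

For $X=(x_1,x_2,y_1,-y_1,\ldots,y_s,-y_s)$ and $Y=y_1^2\cdots y_s^2$ we have
\begin{gather*}
e_1=x_1+x_2,\qquad e_2=x_1x_2-\textstyle\sum_jy_j^2,\\
e_{2s}=(-1)^sY\bigl(1-x_1x_2\textstyle\sum_jy_j^{-2}\bigr),\qquad
e_{2s+1}=(-1)^sY(x_1+x_2).
\end{gather*}
Since $s_{(2,2,1^{2s-2})}=e_{2s}e_2-e_{2s+1}e_1$, it follows that
\begin{equation}\label{small}
[Y]\,s_{(2,2,1^{2s-2})}(X)=(-1)^s\bigl((s-1)x_1x_2-x_1^2-x_2^2\bigr).
\end{equation}

For each nonzero entry $B_{ij}$ take variables $u_{ij}$ and $v_{ij}$. We use
three kinds of blocks.
\begin{enumerate}
\item[(R)] The block of row $i$. If the row is non-negative, $X$ consists of
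its variables $u_{ij}$, and $\chi=s_1(X)$. Otherwise take $s=2$ above, let
$x_1,x_2$ be the variables $u_{ij}$ of the entries $1,-1$, and put
$\chi=s_{(2,2,1,1)}(X)/(x_2Y)$. In both cases $\chi$ is homogeneous of degree
$1$. By \eqref{small}, the coefficient of the monomial $u_{ij}$ is $B_{ij}$.
The monomials $y_j$ have coefficient $0$.
\item[(C)] The block of column $j$. Here $X$ consists of the variables
$v_{ij}$ of that column, and $\chi=h_{|w|-1}(X)/\prod_iv_{ij}^{w_i}$. We choose
$w_i\in\{1,2\}$ with parity opposite to the exponent of $u_{ij}$ in the
denominator in (R). Then $\chi$ is homogeneous of degree $-1$, and each
$v_{ij}^{-1}$ has coefficient $1$.
\item[(F)] A filter. Take $s=4$ above and $\chi=s_{(2,2,1^6)}(X)/(x_1^2Y)$,
of degree $0$. The sum of the letters is $\Sigma=x_1+x_2$, and the sum of
their inverses is $\bar\Sigma=x_1^{-1}+x_2^{-1}$. By \eqref{small},
\begin{equation}\label{filter}
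\CT\chi=-1,\qquad \CT(\chi\,\Sigma\bar\Sigma)=1.
\end{equation}
\end{enumerate}
List first the row blocks, each followed by a filter, and then the column
blocks, each preceded by a filter. Call these blocks $(X_l,\chi_l)$,
$1\le l\le4N$. With $\Omega$ as in Lemma \ref{block}, put
$$
Z=\CT\ \Omega\prod_l\chi_l\prod_{B_{ij}\ne0}(1-v_{ij}/u_{ij}).
$$
This is a finite sum, because $\Omega$ has finitely many terms of any given
degrees in $X_1,\ldots,X_{4N}$.

\underline{Step 2}: We show that $Z=\pm a_\la(\alpha,\beta)$. Apply Lemma
\ref{block} to the partitions of the blocks, with $M=4N$. Its conclusion
persists when some letters of a list are specialized to pairs $y,-y$. The
degrees of the $\chi_l$ in any final segment of the list add up to at least
$-N$, and no factor $v_{ij}/u_{ij}$ lowers the degree in a final segment. So
the error terms of the lemma do not affect the constant term.

Hence $Z$ is a coefficient as in \eqref{emb}. The monomial $u^w$ is $U$ times
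the denominators of the $\chi_l$, and $E$ pairs $u_{ij}$ with $v_{ij}$. We have
$|w|=|\kappa|$ because $\sum_l\deg\chi_l=0$. Every variable $y$ has even
exponent. The exponent of $u_{ij}$ exceeds that of $v_{ij}$ by an odd number,
by the choice made in (C). So Lemma \ref{embed} applies, and all the data have
size polynomial in $N$.

\underline{Step 3}: We show that $Z=(-1)^N\per B$. Take first the constant term
in the variables of $X_1$. The factor $\chi_1$ has degree $1$, and all other
factors are power series in the inverses of these variables. So only their
linear terms matter, and the factors involving $X_1$ are replaced by
$$
\sum_jB_{1j}(\Sigma+\Sigma'-v_{1j}).
$$
Here $\Sigma$ is the sum of the letters of the filter $X_2$, and $\Sigma'$ is
the sum of all later letters. The remaining part of $\Omega$ that involves
$X_2$ is $1+\bar\Sigma\Sigma'+\cdots$. By \eqref{filter}, taking the constant
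term in $X_2$ sends $\Sigma+\Sigma'$ to $0$ and $-v_{1j}$ to $v_{1j}$. So the
first two blocks are replaced by the factor $\sum_jB_{1j}v_{1j}$. Repeating
this, we replace the first $2N$ blocks by $\prod_i\sum_jB_{ij}v_{ij}$.

Fix a monomial of this product, and take the constant term in the last block,
which is a column block. Its $\chi$ has degree $-1$, and all other factors are
power series in its variables. If the monomial contains two or more of these
variables, we get $0$. If it contains exactly one, we get the factor $1$. If it
contains none, we get a multiple of $\bar\Sigma+\bar\Sigma'$. Here
$\bar\Sigma$ belongs to the preceding filter, and $\bar\Sigma'$ is the sum of
the inverses of all remaining earlier letters. The remaining part of $\Omega$
that involves this filter is $1+\Sigma\bar\Sigma'+\cdots$. By \eqref{filter},
the filter sends $\bar\Sigma+\bar\Sigma'$ to $0$ and $1$ to $-1$. Continuing
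backwards, we see that a monomial survives exactly when it uses each column
once, and that it then acquires the factor $(-1)^N$. This proves the first
assertion of the theorem.

\underline{Step 4}: By Theorem \ref{main}, $a_\la(\alpha,\beta)$ is a
difference of two $\#\mathsf P$ functions, so its vanishing problem lies in
$\mathsf{C_=P}$. Deciding whether $\sum_\xi(-1)^{C(\xi)}=0$ for a circuit $C$
is the standard complete problem for this class. Lemma \ref{gap} and the first
assertion give a many-one reduction from it. If $|a_\la(\alpha,\beta)|$ is in
$\#\mathsf P$, then the vanishing problem is in $\mathsf{coNP}$, and so
$\mathsf{C_=P}=\mathsf{coNP}$. This equality implies
$\mathsf{PH}=\Sigma_2^{\mathrm p}$; see \cite[Section 3.1]{ipp}.
\end{proof}

\end{document}
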